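\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\bigo{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cI{\mathcal{I}}

\begin{document}

\title{An order barrier for energy conservation\\ in charged-particle dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrators for relativistic and non-relativistic charged-particle dynamics are studied that use finitely many point values of the electric and magnetic fields, and of their derivatives, but not the potentials. It is proved that every such method has an energy drift of polynomial order in the step size~$h$. For generic static fields with a simple hyperbolic periodic orbit, there are bounded numerical solutions whose energy changes by a fixed amount within time $\bigo(h^{-q})$, where $q$ is bounded explicitly in terms of the number of evaluations per step. No symmetry, explicitness or series structure of the method is assumed, and the result extends to strictly stable multistep methods. For one evaluation per step the bound is $q\le4$. It is attained by a variant of the relativistic leapfrog method.
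\end{abstract}

\section{Introduction}

In this paper we ask whether the energy of a charged particle in a static electromagnetic field can be nearly conserved over long times by a method that sees only the fields $E$ and $B$, at finitely many points per step. We call such methods \emph{field-based}. They are the standard in particle codes, and include the Boris algorithm \cite{boris}, the methods of Vay \cite{vay} and of Higuera and Cary \cite{hc}, the explicit relativistic leapfrog method of Hairer, Lubich and Shi \cite{hls}, their compositions, and all Runge--Kutta methods. For $B=0$ the St\"ormer--Verlet method nearly conserves energy over times $h^{-N}$ for every $N$, and for $E=0$ the Boris algorithm conserves it exactly. We prove that no field-based method does as well in general fields. If a method evaluates the fields and their derivatives up to order $r$ at $s$ points, then there are fields in which the energy drifts at a rate proportional to $h^q$, with
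\begin{equation}\label{Q}
q\le Q:=6(r+1)(s^2-s+1)-2 .
\end{equation}

The negative results known to us for this problem concern individual methods. The Boris algorithm preserves volume \cite{qin}, but it is not variational unless $B$ is constant \cite{ebq}. It nearly conserves energy for constant $B$ or a quadratic potential, and shows a drift or a random walk in other examples \cite{hl18}. Similar findings for the relativistic leapfrog method are reported in \cite{hls}. The survey \cite{schmitz} remarks that the usual schemes cannot conserve energy in general because they ignore the potentials. As the St\"ormer--Verlet method shows, this does not decide the question of near-conservation. The methods with proven long-time conservation in general fields use potentials or exact line integrals of the fields; see e.g.\ \cite{hl17,hls,xq}. For general Hamiltonian systems, the drift of symmetric methods is studied in \cite{fhp,hms,mp}, and B-series with a modified energy are characterized in \cite{cfm}. The non-existence theorems of Ge and Marsden \cite{gm} and of Tupper \cite{tupper} concern exact conservation. The idea of treating all methods with finitely many evaluations at once is taken from \cite{tupper}.

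Section~2 introduces the equations of motion, the class of methods and the notion of a modified energy.

In Section~3 we show that no field-based method has a modified energy of order $Q$. The obstruction lies in the interaction of one electric and one magnetic mode. It is an exponential polynomial in the wave number, which cannot vanish identically.

In Section~4 we show that the obstruction is detected by an integral over any simple periodic orbit, after an arbitrarily small change of the field.

Section~5 contains the main result, Theorem~\ref{thm:main}. For an open and dense set of the fields that have a simple hyperbolic periodic orbit, the method has bounded solutions with an energy drift of order $h^q$, $q\le Q$. These solutions are unstable. We therefore also show that in a field with two Fourier modes, the energy or a canonical momentum drifts for an open set of initial values.

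In Section~6 we extend the barrier to multistep methods.

In Section~7 we return to the leapfrog method. Moving its evaluation point reduces the drift from order $h^2$ to order $h^4$, which shows that \eqref{Q} is sharp for $s=1$, $r=0$.

\section{Field-based integrators}

\subsection{Equations of motion}

The position $x\in\R^3$ and the momentum $u\in\R^3$ of the particle satisfy
\begin{equation}\label{ode}
\dot x=V(u),\qquad \dot u=\rho(u)E(x)+V(u)\times B(x),
\end{equation}
where $V=\rho v$ and $v=\nabla K(u)$. With $\gamma=\sqrt{1+|u|^2}$, we allow three cases: $K=\gamma$, $\rho=1$ (relativistic, coordinate time); $K=\gamma$, $\rho=\gamma$ (relativistic, proper time); and $K=\frac12|u|^2$, $\rho=1$ (non-relativistic). In each of them $V(u)=\lambda(|u|)\,u$ with $\lambda>0$. We write $z=(x,u)$ and $\dot z=f(z)$, and denote time by $\tau$.

A \emph{field} is a pair $F=(E,B)$ with $E=-\nabla\phi$ and $B=\nabla\times A$, where $\phi$ and $A$ are smooth on $\R^3$. Closeness of fields refers to the $C^\infty$ topology on compact sets. The flow conserves the energy
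\[
H(x,u)=K(u)+\phi(x).
\]

A periodic orbit is \emph{simple} if $u\ne0$ on it and its path in $x$-space is an embedded circle. It is \emph{hyperbolic} if its four non-trivial Floquet multipliers lie off the unit circle. The fields that have such an orbit form a non-empty open set. For an example take $B=0$ and, near the unit circle in the plane $x_3=0$,
\[
\phi=(\varrho-1)-C\bigl((\varrho-1)^2+x_3^2\bigr),\qquad \varrho^2=x_1^2+x_2^2 .
\]
The circle is an orbit. For large $C$ it is a non-degenerate maximum of the effective potential, and hence hyperbolic.

\subsection{The class of methods}

A \emph{field-based method} with $s$ evaluations of order $r$ is a one-step method $\Phi_h:(x,u)\mapsto(x^+,u^+)$ of the form
\begin{equation}\label{method}
\begin{aligned}
x^+&=x+hX(u,J),\qquad u^+=U(u,J),\\
y_j&=x+hY_j(u,J),\qquad j=1,\dots,s,\\
J&=\bigl(h^{1+|\alpha|}\,\partial^\alpha F(y_j)\bigr)_{1\le j\le s,\ |\alpha|\le r},
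\end{aligned}
\end{equation}
which is consistent: $\Phi_h(z)=z+hf(z)+\bigo(h^2)$ for all fields. Here $X$, $U$, $Y_j$ are arbitrary functions that are smooth near $J=0$. The equations for the evaluation points $y_j$ may be implicit. For small $h$ they have a unique solution near $x$, which is smooth in $(z,h)$. The form \eqref{method} says that the method has no preferred origin and no built-in length scale. Internal momentum stages can be eliminated as functions of $(u,J)$, so that all methods named in the first paragraph of the introduction are of this form. We write $z^{n+1}=\Phi_h(z^n)$ and $\tau_n=nh$.

\begin{example}\label{ex:lf}
With bars denoting the mean of the values at $n\pm\frac12$, consider
\begin{equation}\label{lf}
\begin{aligned}
\gamma^{n+1/2}-\gamma^{n-1/2}&=h\,E(y^n)\cdot\bar u^n,\\
u^{n+1/2}-u^{n-1/2}&=h\bigl(\bar\gamma^nE(y^n)+\bar u^n\times B(y^n)\bigr),\\
x^{n+1}&=x^n+hu^{n+1/2},\\
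y^n&=x^n+\beta\,(x^{n+1}-2x^n+x^{n-1}).
\end{aligned}
\end{equation}
For $\beta=0$ this is the explicit leapfrog method of \cite{hls}. For every $\beta$ it preserves the mass shell $\gamma^2-|u|^2=1$, as is seen by multiplying the first two equations with $\bar\gamma^n$ and $\bar u^n$. It is thus a field-based method for $z^n=(x^n,u^{n-1/2})$, with $\rho=\gamma$, $s=1$, $r=0$ and $Y_1=\beta(U-u)$.
\end{example}

\subsection{Local functions and modified energies}

Let $\cU\subset\R^3\setminus\{0\}$ be open. We give the weight $1+|\alpha|$ to the components of $\partial^\alpha F(x)$. A \emph{local function of weight $j$} on $\cU$ is a polynomial in these components, with coefficients that are smooth in $u\in\cU$, all of whose monomials have weight $j$. Two local functions are identified if they agree for all fields. The derivative $D$ along \eqref{ode} maps local functions of weight $j$ to local functions of weight $j+1$.

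By Taylor expansion of \eqref{method}, the coefficients of $h^j$ in $(x^+-x)/h$, in $u^+$ and in $\phi(x^+)-\phi(x)$ are local functions of weight $j$. A \emph{modified energy of order $N$} on $\cU$ is a function
\[
\widehat H=H+hG_1+\dots+h^NG_N ,
\]
with $G_j$ local of weight $j$, such that $\widehat H\circ\Phi_h-\widehat H=\bigo(h^{N+2})$ for all fields. By consistency, $H$ is a modified energy of order $0$. If $\widehat H$ has order $q-1$, then
\begin{equation}\label{defect}
\widehat H\circ\Phi_h-\widehat H=h^{q+1}g+\bigo(h^{q+2})
\end{equation}
with a local function $g$ of weight $q+1$. If $g=DG$ with $G$ local of weight $q$, then $\widehat H-h^qG$ is a modified energy of order $q$.

\section{Non-existence of a modified energy}

\subsection{The response to two modes}

Let $k$ be a unit vector, $b\perp k$ and $\theta=k\cdot x$. We apply the method with $h=1$ to the field
\begin{equation}\label{test}
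E=\eps_1\,k\,\e^{\kappa\theta},\qquad B=\eps_2\,b\,\e^{-\kappa\theta},\qquad \phi=-\eps_1\e^{\kappa\theta}/\kappa ,
\end{equation}
and expand in the amplitudes. With $\omega=k\cdot V(u)$ this gives
\begin{equation}\label{response}
\begin{aligned}
u^+&=u+\eps_1a_1\e^{\kappa\theta}+\eps_2a_2\e^{-\kappa\theta}+\eps_1\eps_2a_{12}+\dots,\\
\theta^+&=\theta+\omega+\eps_1d_1\e^{\kappa\theta}+\eps_2d_2\e^{-\kappa\theta}+\dots .
\end{aligned}
\end{equation}
The coefficients depend on $\kappa$ and $u$. Let $c_j=k\cdot Y_j(u,0)$. The terms of $J$ that are linear in $\eps_1$ or $\eps_2$ are multiples of $\kappa^l\e^{c_j\kappa}$ or $\kappa^l\e^{-c_j\kappa}$, with $l\le r$. The term $\eps_1\eps_2$ of $J$ arises because each mode displaces the points at which the other is evaluated, and this brings one more factor $\kappa$. Therefore, with coefficients that are smooth in $u$,
\begin{equation}\label{span}
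\begin{aligned}
a_1,d_1&\in\operatorname{span}\{\kappa^l\e^{c_j\kappa}:l\le r\},\\
a_2,d_2&\in\operatorname{span}\{\kappa^l\e^{-c_j\kappa}:l\le r\},\\
a_{12}&\in\operatorname{span}\{\kappa^l\e^{(c_i-c_j)\kappa}:l\le2r+1\}.
\end{aligned}
\end{equation}
For $\kappa=0$ the fields are constant, and consistency yields
\begin{equation}\label{cons}
a_1=\rho k,\qquad a_2=V\times b\qquad\text{at }\kappa=0 .
\end{equation}

For $\omega\neq0$ we put $\zeta=\e^{\kappa\omega}$, $p_i=v\cdot a_i$ and
\[
\Gamma_1^*=-\frac{p_1}{\zeta-1},\qquad \Gamma_2^*=-\frac{p_2}{\zeta^{-1}-1}.
\]
With $\nabla=\nabla_u$ and the Hessian $K''$, we then define
\begin{equation}\label{R}
\begin{aligned}
R(\kappa)={}&v\cdot a_{12}+a_1\cdot K''a_2
+\zeta\bigl(\kappa d_2\Gamma_1^*+a_2\cdot\nabla\Gamma_1^*\bigr)\\
&+\zeta^{-1}\bigl(-\kappa d_1\Gamma_2^*+a_1\cdot\nabla\Gamma_2^*\bigr).
\end{aligned}
\end{equation}
This will turn out to be the energy that the two modes together produce in one step.

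\begin{lemma}\label{lem:key}
If $k\cdot u\ne0$ and $k\cdot(u\times b)\ne0$, then $R(\kappa)$ is not $\bigo(\kappa^Q)$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
We multiply by $\zeta-2+\zeta^{-1}=\zeta^{-1}(\zeta-1)^2=\zeta(\zeta^{-1}-1)^2$. Since $\nabla\zeta=\kappa\zeta\nabla\omega$, the product $W=(\zeta-2+\zeta^{-1})R$ equals
\begin{equation}\label{W}
\begin{aligned}
W={}&(\zeta-2+\zeta^{-1})\bigl(v\cdot a_{12}+a_1\cdot K''a_2\bigr)
-(\zeta-1)\bigl(a_2\cdot\nabla p_1+\kappa d_2p_1\bigr)\\
&-(\zeta^{-1}-1)\bigl(a_1\cdot\nabla p_2-\kappa d_1p_2\bigr)
+\kappa\bigl(\zeta p_1a_2-\zeta^{-1}p_2a_1\bigr)\cdot\nabla\omega .
\end{aligned}
\end{equation}
From now on $u$ is fixed. By \eqref{span}, $W$ is an exponential polynomial $\sum_cP_c(\kappa)\e^{c\kappa}$ with $\deg P_c\le2r+1$. Its exponents are among the numbers $c_i-c_j$ and $c_i-c_j\pm\omega$, of which there are at most $3(s^2-s+1)$. Hence $W$ solves a linear differential equation with constant coefficients of order $3(s^2-s+1)(2r+2)=Q+2$. If $R=\bigo(\kappa^Q)$, then $W=\bigo(\kappa^{Q+2})$, and so $W\equiv0$.

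It remains to show that $W\not\equiv0$. The functions $\kappa^l\e^{c\kappa}$ are linearly independent. Therefore
\[
\Pi:\ \sum_cP_c(\kappa)\e^{c\kappa}\ \mapsto\ \sum_cP_c(\kappa)
\]
is a well-defined ring homomorphism from exponential polynomials to polynomials. It satisfies $\Pi\zeta=1$ and leaves the value at $\kappa=0$ unchanged. It annihilates the first three terms of \eqref{W}, so that
\[
\Pi W=\kappa\,\bigl(\Pi p_1\,\Pi a_2-\Pi p_2\,\Pi a_1\bigr)\cdot\nabla\omega .
\]
By \eqref{cons} we have $p_1=\omega$ and $p_2=0$ at $\kappa=0$. Since $V\times b$ is orthogonal to $u$, we also have $(V\times b)\cdot\nabla\omega=\lambda\,k\cdot(V\times b)$. Thus
\begin{equation}\label{PiW}
(\Pi W)'(0)=\lambda\,\omega\;k\cdot(V\times b)\ne0 ,
\end{equation}
which proves the lemma.
\end{proof}

For the non-relativistic Boris algorithm one finds $W=k\cdot(u\times b)\,(\kappa\omega-\sinh\kappa\omega)$. The method replaces $\kappa\omega$ by an exponential polynomial in $\kappa\omega$, and the lemma says that no field-based method can make up for this. If values of $\phi$ or $A$ are allowed, then terms such as $(\zeta-1)/\kappa$ enter \eqref{span}, and the argument no longer applies.

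\subsection{The barrier}

\begin{theorem}\label{thm:formal}
A field-based method with $s$ evaluations of order $r$ has no modified energy of order $Q$ on any non-empty open set $\cU$.
\end{theorem}

\begin{proof}
Suppose that $\widehat H$ is one. Take $u\in\cU$, a unit vector $k$ that is neither parallel nor orthogonal to $u$, and $b=k\times u$. The conditions of Lemma~\ref{lem:key} then hold. For the field \eqref{test} and $h=1$ we have
\[
\widehat H=K(u)+\eps_1\Gamma_1\e^{\kappa\theta}+\eps_2\Gamma_2\e^{-\kappa\theta}+\eps_1\eps_2\Gamma_{12}+\dots,
\]
where $\Gamma_1+1/\kappa$, $\Gamma_2$ and $\Gamma_{12}$ are polynomials in $\kappa$ with coefficients smooth in $u$.

For general $h$, the defect $\widehat H\circ\Phi_h-\widehat H$ at $x=0$ is a smooth function of $u$ and $(h\eps_1,h\eps_2,h\kappa)$. Since it is $\bigo(h^{Q+2})$, its Taylor series in $(\eps_1,\eps_2,\kappa)$ for $h=1$ has no terms of degree less than $Q+2$. Inserting \eqref{response}, we obtain from the coefficients of $\eps_1$ and $\eps_2$
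\[
p_1+(\zeta-1)\Gamma_1=\bigo(\kappa^{Q+1}),\qquad p_2+(\zeta^{-1}-1)\Gamma_2=\bigo(\kappa^{Q+1}).
\]
These are identities between Taylor coefficients for all $u\in\cU$, and they can be differentiated with respect to $u$. Hence $\Gamma_i-\Gamma_i^*$ and $\nabla\Gamma_i-\nabla\Gamma_i^*$ are $\bigo(\kappa^Q)$.

The coefficient of $\eps_1\eps_2$ in the defect is $\bigo(\kappa^Q)$. The term $\Gamma_{12}$ cancels in it, because it does not depend on $x$. What remains is the expression \eqref{R} with $\Gamma_i$ in place of $\Gamma_i^*$. We conclude that $R=\bigo(\kappa^Q)$, in contradiction to Lemma~\ref{lem:key}.
\end{proof}

\section{Integrals over periodic orbits}

Theorem~\ref{thm:formal} says that at some order the function $g$ of \eqref{defect} is not a total derivative. We now show that its integrals over periodic orbits cannot all vanish. The statement is in the spirit of Liv\v sic's theorem \cite{livsic}, but here the field varies and no hyperbolicity is needed.

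\subsection{Free functions along a trajectory}

Assume that $u_1>0$ on $\cU$, and write $x=(\sigma,y)$ with $y\in\R^2$. Along a solution with momentum in $\cU$ we use $\sigma$ as the independent variable. A prime denotes $\d/\d\sigma=V_1^{-1}D$, so that $y'=(u_2,u_3)/u_1$. In the coordinates $\sigma$ and $\eta=y-y(\sigma)$, the closed two-form $\d(A\cdot\d x)$ reads
\[
b_0\,\d\eta_1\wedge\d\eta_2+\d\sigma\wedge(b_1\,\d\eta_1+b_2\,\d\eta_2),
\]
with $b_0=B_1$, $b_1=B_3-y_2'B_1$ and $b_2=y_1'B_1-B_2$. It has exactly one primitive $A_\sigma\,\d\sigma+A_\eta\,\d\eta_2$ with $A_\eta=0$ for $\eta_1=0$ and $A_\sigma=0$ for $\eta=0$, namely
\begin{equation}\label{gauge}
A_\eta=\int_0^{\eta_1}b_0\,\d\eta_1,\qquad
A_\sigma=-\int_0^{\eta_1}b_1\,\d\eta_1-\int_0^{\eta_2}b_2|_{\eta_1=0}\,\d\eta_2 .
\end{equation}

Let $w=(w_i)$ be the following list of functions of $\sigma$. It contains $u_1,y_1',y_2'$, which determine $u$ and have weight $0$, and the values at $\eta=0$ of
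\[
\partial_\eta^\nu\phi\quad(|\nu|\ge2),\qquad
\partial_\eta^\nu A_\sigma\quad(|\nu|\ge1),\qquad
\partial_\eta^\nu A_\eta\quad(\nu_1\ge1),
\]
which have weight $|\nu|$. If $w_i$ has weight $n_i$, then its derivative $w_i^{(l)}$ is given the weight $n_i+l$. A \emph{differential polynomial} is a polynomial in those $w_i^{(l)}$ that have positive weight, with coefficients smooth in $u$.

\begin{lemma}\label{lem:free}
Every local function can be written in exactly one way as a differential polynomial of the same weight, and every differential polynomial arises in this way. A differential polynomial $P$ of positive weight with $P'=0$ is zero.
\end{lemma}

\begin{proof}
By \eqref{gauge}, each $w_i$ is a local function of weight $n_i$, and so $w_i^{(l)}=(V_1^{-1}D)^lw_i$ is one of weight $n_i+l$. Conversely, take the scalar product of the equation of motion $V_1u'=\rho E+V\times B$ with $v$, and take its last two components. This shows that it is equivalent to
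\begin{equation}\label{motion}
\phi(\sigma,0)'=-K(u)',\qquad
\partial_{\eta_j}\phi(\sigma,0)=-\rho^{-1}(V_1u'-V\times B)_{j+1},\quad j=1,2 .
\end{equation}
Together with $\partial_y=\partial_\eta$ and $\partial_{x_1}=\partial_\sigma-y'\cdot\partial_\eta$, these relations express all derivatives of $E$ and $B$ on the curve as differential polynomials of the correct weight.

Any list $w$ with finitely many non-zero entries and $u\in\cU$ comes locally from a field and a solution. To see this, integrate $y'$ and let $\phi$, $A_\sigma$, $A_\eta$ be the polynomials in $\eta$ whose coefficients are given by $w$ and \eqref{motion}. Hence the representation is unique.

For the last claim, let $l$ be the highest order of a derivative in $P$. The coefficient of $w_i^{(l+1)}$ in $P'$ is $\partial P/\partial w_i^{(l)}$, which must therefore vanish. Descending in $l$, we find that $P$ is locally constant. As its weight is positive, it is zero.
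\end{proof}

\subsection{Total derivatives}

\begin{proposition}\label{prop:exact}
Let the field $F$ have a simple periodic orbit, and let $g$ be a local function of weight $m\ge2$ on a neighbourhood of the momenta of this orbit. Then at least one of the following holds.
\begin{enumerate}
\item[(i)] On a possibly smaller neighbourhood, $g=DG$ with a local function $G$ of weight $m-1$.
\item[(ii)] There are fields arbitrarily close to $F$ with a periodic orbit, arbitrarily close to the given one, over which $\oint g\,\d\tau\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume that (ii) fails. Fix a point of the orbit and rotate the axes so that $u_1>0$ there. Let $I$ be a short $\sigma$-interval around this point. Since the orbit is simple, a thin tube around the corresponding arc meets no other part of its path.

(a) \emph{Variations.} Let $\delta w$ have finitely many non-zero entries, all in $C_c^\infty(I)$, where the variation of $y'$ is the derivative of some $\delta y\in C_c^\infty(I)$. Let $\chi(\eta)$ be a cut-off function for the tube, equal to $1$ near $\eta=0$. We add to $\phi$ and to the one-form $A\cdot\d x$ the terms $\chi\,\delta\phi$ and $\chi\,(\delta A_\sigma\d\sigma+\delta A_\eta\d\eta_2)$. Here $\delta\phi$, $\delta A_\sigma$, $\delta A_\eta$ are the polynomials in $\eta$ with the coefficients $\delta w$. The terms of degree $0$ and $1$ in $\delta\phi$ are the changes that \eqref{motion} requires, and they too have compact support in $I$. We then transport both potentials by the map
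\[
(\sigma,\eta)\mapsto\bigl(\sigma,\eta+\chi(\eta)\,\delta y(\sigma)\bigr).
\]
For small $\delta w$ this is a diffeomorphism, which near the arc is the translation by $\delta y(\sigma)$. The new field tends to $F$ as $\delta w\to0$. It has a periodic orbit with the list $w+\delta w$ over $I$, and the orbit and the field near it are unchanged elsewhere.

(b) \emph{Euler expressions.} Write $L=g/V_1$ as a differential polynomial, and put
\[
L_{il}=\frac{\partial L}{\partial w_i^{(l)}},\qquad \mathcal E_i=\sum_{l\ge0}\Bigl(-\frac{\d}{\d\sigma}\Bigr)^lL_{il}.
\]
Since (ii) fails, $\int_IL\,\d\sigma$ has the same value for all small variations from (a). Its first variation therefore vanishes at each of them. Along each varied orbit we thus have $\mathcal E_i'=0$ on $I$ if $w_i$ is $y_1'$ or $y_2'$, and $\mathcal E_i=0$ for all other $i$.

At the chosen point, any finite set of the values $w_i^{(l)}$ can be varied freely in a neighbourhood. The expressions $\mathcal E_i$ and $\mathcal E_i'$ are polynomial in the variables of positive weight. So the above relations hold identically for $u$ in a neighbourhood $\cU_0$ of the momentum at this point. For $y_1'$ and $y_2'$ the weight of $\mathcal E_i$ is $m>0$. By Lemma~\ref{lem:free} we obtain $\mathcal E_i=0$ on $\cU_0$ for all $i$.

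(c) \emph{A primitive.} It is classical that vanishing Euler expressions characterize total derivatives \cite[Chap.~4]{olver}. Homogeneity gives a direct formula, as in \cite{anco}. Let
\[
P_{il}=\sum_{j>l}\Bigl(-\frac{\d}{\d\sigma}\Bigr)^{j-l-1}L_{ij}\quad(l\ge0),\qquad P_{i,-1}=\mathcal E_i=0 .
\]
Then $P_{il}'=L_{il}-P_{i,l-1}$. It follows that $\sum_{i,l}w_i^{(l+1)}P_{il}-L$ has derivative zero. It has weight $m$ and so vanishes by Lemma~\ref{lem:free}. Using Euler's identity $\sum_{i,l}(n_i+l)w_i^{(l)}L_{il}=mL$, we find
\[
\Bigl(\sum_{i,l}(n_i+l)\,w_i^{(l)}P_{il}\Bigr)'=mL-\sum_{i,l}w_i^{(l+1)}P_{il}=(m-1)L .
\]
The sum on the left, divided by $m-1$, is a local function $G$ of weight $m-1$ on $\cU_0$ with $DG=V_1L=g$.

We have found such a $G$ near each momentum of the orbit. By the last claim of Lemma~\ref{lem:free}, any two of them agree where both are defined. This gives (i).
\end{proof}

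\section{Energy drift}

\subsection{Drift near hyperbolic orbits}

The following theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Consider any field-based method with $s$ evaluations of order $r$, and let $Q$ be given by \eqref{Q}. Among the fields that have a simple hyperbolic periodic orbit, there is an open and dense set of fields with the following property.

There exist an integer $q$ with $1\le q\le Q$, a number $c>0$, and a smooth function $e:[0,c]\to\R$ with nowhere vanishing derivative, such that for every sufficiently small $h$ the method has a solution with
\begin{equation}\label{drift}
H(z^n)=e(h^q\tau_n)+\bigo(h)\qquad\text{for }\ 0\le\tau_n\le c\,h^{-q}.
\end{equation}
Over this time interval the solution stays in a compact set. This set and the constant symbolized by $\bigo$ are independent of $n$ and $h$.
\end{theorem}

\begin{proof}
(a) \emph{Choice of $q$.} Let $F$ have a simple hyperbolic periodic orbit. We start with $\widehat H=H$ and apply Proposition~\ref{prop:exact} to the function $g$ of \eqref{defect}, for $q=1,2,\dots$. Whenever (i) holds, we obtain a modified energy of order $q$ on a neighbourhood of the momenta of the orbit, and we continue. By Theorem~\ref{thm:formal} this process stops at some $q\le Q$, where (ii) holds. Hence there are fields arbitrarily close to $F$ with a simple hyperbolic periodic orbit on which $\oint g\,\d\tau\ne0$. This property persists under small changes of the field. It remains to prove \eqref{drift} for a field that has it.

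(b) \emph{A tube around the periodic orbits.} Let $e_0$ be the energy of the orbit. By hyperbolicity the orbit belongs to a smooth family of periodic orbits $z_e$ with energy $e$ and period $T(e)$, for $|e-e_0|\le\delta$. Let $\bar g(e)$ be the time average of $g$ over $z_e$. For small $\delta$ it does not vanish.

By Floquet's theorem there are coordinates $(\vartheta,e,\xi)$ near this family, on a double cover if necessary, where $\vartheta$ is an angle, $e=H$ and $\xi\in\R^4$. In these coordinates the family is given by $\xi=0$, and the flow satisfies
\[
\dot\xi=\Lambda\xi+\bigo\bigl((|e-e_0|+|\xi|)\,|\xi|\bigr).
\]
The constant matrix $\Lambda$ has no eigenvalues on the imaginary axis. We split $\xi=(\xi_+,\xi_-)$ into its unstable and stable parts and choose inner products such that $\pm\,\xi_\pm\cdot\Lambda\xi_\pm\ge\mu|\xi_\pm|^2$ with $\mu>0$. Consider the tube
\[
\mathcal T=\{\,|e-e_0|\le\delta,\ \ |\xi_+|\le Ch,\ \ |\xi_-|\le Ch\,\}.
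\]
The polygon $\hat z(\tau)$ through the points $z^n$ satisfies $\d\hat z/\d\tau=f(\hat z)+\bigo(h)$, with one-sided derivatives at its corners. We first fix $\delta$ small and then $C$ large. For small $h$, every such polygon in $\mathcal T$ then satisfies
\begin{equation}\label{faces}
\frac{\d}{\d\tau}|\xi_+|>0\ \text{ where }|\xi_+|=Ch,\qquad
\frac{\d}{\d\tau}|\xi_-|<0\ \text{ where }|\xi_-|=Ch .
\end{equation}
Let $e(t)$ solve $e'=\bar g(e)$ with $e(0)=e_0$, and choose $c$ such that $|e(t)-e_0|\le\delta/2$ on $[0,c]$.

(c) \emph{The energy inside the tube.} Consider a polygon that starts with energy $e_0$, for as long as it stays in $\mathcal T$ and $\tau\le ch^{-q}$. Put $t_0=0$, $e_l=H(\hat z(t_l))$ and $t_{l+1}=t_l+T(e_l)$. On $[t_l,t_{l+1}]$ the polygon follows the orbit $z_{e_l}$ up to $\bigo(h)$. Summing \eqref{defect} over this interval shows that $\widehat H$ changes by $h^qT(e_l)\bigl(\bar g(e_l)+\bigo(h)\bigr)$. Since $\widehat H=H+\bigo(h)$, we obtain
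\[
e_l=e_0+\sum_{j<l}h^qT(e_j)\,\bar g(e_j)+\bigo(h+h^{q+1}t_l).
\]
Up to $\bigo(h)$ this is Euler's method for $e'=\bar g(e)$ with steps of size $\bigo(h^q)$. Gronwall's lemma yields $e_l=e(h^qt_l)+\bigo(h)$, and hence \eqref{drift}. In particular, the polygon does not reach the face $|e-e_0|=\delta$.

(d) \emph{A solution that stays in the tube.} We use Wa\.zewski's retract argument \cite[Chap.~X]{hartman}. Take the initial values in the disc
\[
\vartheta=0,\qquad e=e_0,\qquad \xi_-=0,\qquad |\xi_+|\le Ch .
\]
By (c) and \eqref{faces}, up to time $ch^{-q}$ their polygons can leave $\mathcal T$ only through the face $|\xi_+|=Ch$. Suppose that they all reach this face by that time. By the strict inequality in \eqref{faces}, the first time at which they do so depends continuously on the initial value. The value of $\xi_+$ at that time then defines a continuous map from the disc to its boundary, which is the identity on the boundary. No such map exists. So one of the polygons stays in $\mathcal T$ up to time $ch^{-q}$, and it satisfies \eqref{drift} by (c).
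\end{proof}

\begin{remark}
Since the set of fields is open, it contains polynomial fields. For no field-based method, therefore, is there an estimate $H(z^n)=H(z^0)+o(1)$ over times $\tau_n\le h^{-Q}$ that holds for all polynomial fields and all numerical solutions in a compact set.

For $\rho=1$ it also follows that no field-based method is, for all fields, symplectic in the variables $(x,u+A(x))$ or conjugate to a symplectic method by a smooth transformation of the form $\mathrm{id}+\bigo(h)$. Otherwise backward error analysis \cite[Chap.~IX]{hlw} would give such an estimate.
\end{remark}

\subsection{Drift for an open set of initial values}

The initial values found in Theorem~\ref{thm:main} are special. A statement on open sets is obtained for the periodic fields
\begin{equation}\label{layer}
E=\bigl(\eps_1\cos(x_1+\psi),0,0\bigr),\qquad B=\bigl(0,0,\eps_2\cos x_1\bigr).
\end{equation}
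Here the flow conserves the energy and two canonical momenta,
\[
\cI=(H,\ u_2+\eps_2\sin x_1,\ u_3).
\]

\begin{theorem}\label{thm:open}
For every field-based method there exist $\psi\in\{0,\pi/2\}$, amplitudes $\eps_1,\eps_2$, an integer $1\le q\le Q$, a number $c>0$ and a non-empty open set of initial values, all independent of $h$, such that every numerical solution starting in this set satisfies
\[
\cI(z^n)=\bar\cI(h^q\tau_n)+\bigo(h)\qquad\text{for }\ 0\le\tau_n\le c\,h^{-q}.
\]
The function $\bar\cI$ solves a differential equation $\bar\cI'=S(\bar\cI)$ whose vector field $S$ is independent of $h$ and has no zeros.
\end{theorem}

\begin{proof}
The method reduces to a map in $(x_1,u)$ that is $2\pi$-periodic in $x_1$. Fix a momentum with $u_1>0$ and $u_2\neq0$. For $u$ near it and small $\eps=(\eps_1,\eps_2)$, we can use $(x_1,\cI)$ as coordinates, and $\dot x_1=V_1>0$.

We construct $\widehat\cI=\cI+h\cI_1+\dots+h^{q-1}\cI_{q-1}$ recursively, smooth in $(x_1,\cI,\eps)$ and periodic in $x_1$, such that
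\[
\widehat\cI\circ\Phi_h-\widehat\cI=h^{q+1}g+\bigo(h^{q+2}).
\]
Let $S(\cI,\eps)$ be the time average of $g$ over one period of $x_1$. If $S$ vanishes identically, we continue with $\cI_q=-\int_0^{x_1}g/V_1\,\d x_1$. If $S\neq0$ at some point, then the summation in part (c) of the previous proof gives the claim for this $\eps$ and all $\cI(z^0)$ near that point.

It remains to exclude that $S\equiv0$ for all $q\le Q$ and both values of $\psi$. In that case the first component $\widehat H$ of $\widehat\cI$ has a defect of size $\bigo(h^{Q+2})$. For $\eps=0$ the method is exact, so that $\widehat H=K(u)$. We expand $\widehat H$ and its defect in powers of $\eps$ and in Fourier modes in $x_1$. Up to the terms $\eps_1\eps_2\e^{\pm2\i x_1}$, the expansion of the step is the superposition of \eqref{response} for $\kappa=\pm\i h$. Here $k$ and $b$ are the first and third unit vectors, $\theta=x_1/h$, and the amplitudes are $\frac12h\eps_1\e^{\pm\i\psi}$ and $\frac12h\eps_2$.

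As in the proof of Theorem~\ref{thm:formal}, the terms of the defect that are linear in $\eps$ determine the modes $\pm1$ of the linear terms of $\widehat H$. They are $\Gamma_i^*(\pm\i h)+\bigo(h^Q)$ times the amplitudes, and the relation can be differentiated in $u$. No other term of $\widehat H$ apart from $K$ contributes to the mean over $x_1$ of the coefficient of $\eps_1\eps_2$ in the defect. This mean therefore equals
\[
\tfrac12h^2\operatorname{Re}\bigl(\e^{\i\psi}R(\i h)\bigr)+\bigo(h^{Q+2}).
\]
Using both values of $\psi$, we find $R(\i h)=\bigo(h^Q)$. Since $R$ is meromorphic, this contradicts Lemma~\ref{lem:key}.
\end{proof}

Theorem~\ref{thm:open} does not say which component of $\cI$ drifts. Neither theorem describes the statistics of the energy error for typical initial values in a chaotic region.

\section{Multistep methods}

Storing earlier values does not remove the barrier. We add a memory $m\in\R^\ell$ to \eqref{method}:
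\begin{equation}\label{memory}
\begin{aligned}
x^+&=x+hX(u,m,J),& u^+&=U(u,m,J),\\
y_j&=x+hY_j(u,m,J),& m^+&=Z(u,m,J).
\end{aligned}
\end{equation}
The functions are smooth, and $X=V(u)$, $U=u$, $Z=0$ at $m=0$, $J=0$. We assume that $1$ is not an eigenvalue of $M(u)=\partial_mZ(u,0,0)$. A linear multistep method takes this form if $m$ collects the back values of $hF$ and the deviations $u^{n-j}-u^n$ and $(x^{n-j}-x^n)/h+jV(u^n)$ from uniform motion. The eigenvalues of $M$ are then zero and the parasitic roots.

There is a unique formal series $m=\sum_{j\ge1}h^jm_j$, with $m_j$ local of weight $j$, whose graph is invariant under \eqref{memory}. Indeed, the coefficient of $h^j$ in the invariance relation expresses $(\mathrm{Id}-M)m_j$ through $m_1,\dots,m_{j-1}$. On this graph, \eqref{memory} defines the underlying one-step method; cf.\ \cite[Sect.~XV.2]{hlw}. It is a formal series with local coefficients, and we assume that it is consistent.

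\begin{theorem}\label{thm:multi}
There is an integer $Q'$, depending only on $s$, $r$ and $\ell$, such that the underlying one-step method of \eqref{memory} has no modified energy of order $Q'$. If all eigenvalues of $M(u)$ lie inside the unit circle for all $u$, then Theorem~\ref{thm:main} holds for \eqref{memory} with $Q'$ in place of $Q$, for suitable starting values $m^0=\bigo(h)$.
\end{theorem}

\begin{proof}
For the field \eqref{test} and $h=1$, the invariant graph has an expansion
\[
m=\eps_1\mu_1\e^{\kappa\theta}+\eps_2\mu_2\e^{-\kappa\theta}+\eps_1\eps_2\mu_{12}+\dots,
\]
and the underlying method has an expansion \eqref{response}. The invariance relation reads
\begin{gather*}
(\zeta-M)\mu_1=Z_1,\qquad(\zeta^{-1}-M)\mu_2=Z_2,\\
(\mathrm{Id}-M)\mu_{12}=Z_{12}-\zeta\bigl(\kappa d_2+a_2\cdot\nabla\bigr)\mu_1-\zeta^{-1}\bigl(-\kappa d_1+a_1\cdot\nabla\bigr)\mu_2 .
\end{gather*}
Here $Z_1$ and $Z_2$ lie in the first and second space of \eqref{span}. The coefficients $a_i$ and $d_i$ are elements of these spaces plus linear functions of $\mu_i$. The terms $Z_{12}$ and $a_{12}$ are sums of products of one such expression for each mode, possibly with a factor $\kappa$, and $a_{12}$ contains in addition a linear function of $\mu_{12}$.

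Let $\chi(\zeta)=\det(\zeta-M)$. By Cramer's rule, each of the four brackets in \eqref{W} that contain coefficients of the method becomes an exponential polynomial on multiplication by $\chi(\zeta)^2\chi(\zeta^{-1})^2$. The degrees and the number of exponents are bounded in terms of $s,r,\ell$. Hence $\widetilde W=\chi(\zeta)^2\chi(\zeta^{-1})^2\,W$ solves a linear differential equation with constant coefficients of some order $Q'+2$ that depends only on these numbers. Since $\Pi\chi(\zeta^{\pm1})=\chi(1)\ne0$, the derivative of $\Pi\widetilde W$ at $0$ is $\chi(1)^4$ times the value in \eqref{PiW}. So Lemma~\ref{lem:key} holds with $Q'$. The proof of Theorem~\ref{thm:formal} uses only Taylor coefficients, and it gives the first claim.

For the second claim, let $m^*(z)$ be the series for $m$ truncated after the term $h^{Q'+1}$. Let $\Phi_h(z)$ be the $(x,u)$-component of the step from $(z,m^*(z))$. It agrees with the underlying method up to $\bigo(h^{Q'+2})$, so that part (a) of the proof of Theorem~\ref{thm:main} applies to it. We start with $m^0=m^*(z^0)$. As long as $z^n$ stays in a compact set, the difference $\Delta^n=m^n-m^*(z^n)$ satisfies
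\[
\Delta^{n+1}=M(u^n)\Delta^n+\bigo\bigl((h+|\Delta^n|)\,|\Delta^n|\bigr)+\bigo(h^{Q'+2}).
\]
In the norm defined by the matrix $\sum_{j\ge0}(M^j)^\top M^j$, which depends smoothly on $u$, the matrix $M(u)$ is a contraction, uniformly on compact sets. Since $u^{n+1}-u^n=\bigo(h+|\Delta^n|)$, induction yields $\Delta^n=\bigo(h^{Q'+2})$. Therefore
\[
z^{n+1}=\Phi_h(z^n)+\bigo(h^{Q'+2}),
\]
and $z^n$ depends continuously on $z^0$. Nothing else about the numerical solution is used in parts (b)--(d) of that proof.
\end{proof}

The second statement covers the Adams methods. For symmetric multistep methods, whose parasitic roots lie on the unit circle, we obtain only the first. It shows that the modified energy of the methods in \cite{hl17} cannot be retained to all orders if their vector potential is replaced by finitely many field values.

\section{A leapfrog method with the optimal drift order}

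For one evaluation without derivatives, \eqref{Q} gives $Q=4$. This value is attained by the method \eqref{lf} with $\beta=\frac16$, which evaluates the fields at
\[
y^n=\tfrac16\bigl(x^{n+1}+4x^n+x^{n-1}\bigr).
\]
The method is implicit in $y^n$. A displaced evaluation point is also used, for a different purpose, in the simplified Takahashi--Imada method \cite{hms}.

\begin{theorem}\label{thm:simpson}
The method \eqref{lf} with $\beta=\frac16$ preserves the mass shell. Provided that the numerical solution stays in a compact set, it satisfies, with $x^{n+1/2}=\frac12(x^n+x^{n+1})$,
\[
H(x^{n+1/2},u^{n+1/2})=H(x^{1/2},u^{1/2})+\bigo(h^2+h^4\tau_n).
\]
Consequently $q=4$ in Theorem~\ref{thm:main} for this method.
\end{theorem}

\begin{proof}
The mass shell was treated in Example~\ref{ex:lf}. For the energy we keep $\beta$ arbitrary at first. Since $(\Phi_h(z)-z)/h$ is smooth in $(z,h)$, the difference quotients of $x^n$ of any fixed order are bounded independently of $h$. The quartic polynomial $x(\tau)$ that interpolates $x^{n-2},\dots,x^{n+2}$ therefore has bounded derivatives near $\tau_n$. Put
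\[
y(\tau)=x(\tau)+\beta\bigl(x(\tau+h)-2x(\tau)+x(\tau-h)\bigr).
\]
For $j=n-1,n,n+1$ we have $y(\tau_j)=y^j$ and, because $x(\tau)$ is quartic,
\[
\bar u^j=\frac{x^{j+1}-x^{j-1}}{2h}=\dot y(\tau_j)+\bigl(\tfrac16-\beta\bigr)h^2\,\dddot x(\tau_j).
\]
We insert this into the first equation of \eqref{lf} and apply Simpson's rule to $\frac{\d}{\d\tau}\phi(y)=-E(y)\cdot\dot y$ on $[\tau_{n-1},\tau_{n+1}]$. For
\[
\widetilde H^{n+1/2}=\tfrac16\bigl(\gamma^{n-1/2}+4\gamma^{n+1/2}+\gamma^{n+3/2}\bigr)+\tfrac12\bigl(\phi(y^n)+\phi(y^{n+1})\bigr)
\]
this gives
\begin{equation}\label{lfdefect}
\widetilde H^{n+1/2}-\widetilde H^{n-1/2}=\bigl(\tfrac16-\beta\bigr)h^3\,E(y^n)\cdot\dddot x(\tau_n)+\bigo(h^5).
\end{equation}
Since $\widetilde H^{n+1/2}=H(x^{n+1/2},u^{n+1/2})+\bigo(h^2)$, the estimate follows for $\beta=\frac16$ by summation. It is incompatible with \eqref{drift} for $q\le3$.
\end{proof}

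\begin{remark}
For $\beta=0$, formula \eqref{lfdefect} also proves the failure of energy conservation that was observed numerically in \cite{hls} for a vanishing or constant magnetic field. Let $E=(E_1(x_1),0,0)$, and let $B$ be constant and parallel to $E$, possibly zero. Along the flow we have $\ddot x_1=\gamma E_1$ and $\dot\gamma=E_1\dot x_1$, and hence
\[
E\cdot\dddot x=\frac{\d}{\d\tau}\Bigl(\tfrac12\gamma E_1^2\Bigr)+\tfrac12E_1^3\,\dot x_1 .
\]
For $E_1=\cos x_1+\cos2x_1$ the mean value of $E_1^3$ is $\frac34$. Summing \eqref{lfdefect}, we obtain for every initial value and a suitable $c>0$
\[
H(z^n)-H(z^0)=\tfrac1{16}h^2\,(x_1^n-x_1^0)+\bigo(h),\qquad \tau_n\le c\,h^{-2}.
\]
Thus the energy of every particle that passes over the maxima of $\phi$ drifts.
\end{remark}

\begin{remark}
The $s$-stage Gauss method has order $2s$, so that its drift exponent is at least $2s$. For $s\ge2$ and $r=0$ the best possible exponent therefore lies between $2s$ and $6s^2-6s+4$. We do not know its value.
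\end{remark}

\end{document}
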